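\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\No}{\mathcal{N}^{\mathrm{o}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dist}{\mathrm{dist}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}

\title[The Riemannian Mean Value Theorem via Two Barriers]
{The Mean Value Theorem for Riemannian Manifolds via Two Barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the unweighted mean value theorem of Benson, Blank,
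and LeCrone on Riemannian manifolds, including the compact containment of each
mean value set in the larger ones. The proof applies the maximum principle to
two explicit barriers, and it uses no nondegeneracy estimate and no information
about the size or smoothness of the free boundary.
\end{abstract}
\maketitle

\section{Introduction}\label{Intro}

The average of a subharmonic function over a Euclidean ball increases with the
radius, and it tends to the value at the center as the ball shrinks. On a
Riemannian manifold, geodesic balls keep this property only in special
geometries \cite{W}, while general formulas such as Ni's \cite{N} carry a
weight built from the Green's function. Caffarelli \cite{C} observed that for
divergence form operators one can keep unweighted averages by replacing balls
with the noncontact sets of an obstacle problem. Blank and Hao \cite{BH}
supplied the details, and Benson, Blank, and LeCrone \cite{BBL} carried the
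theorem over to the Laplace-Beltrami operator. Related constructions appear in
the theory of quadrature domains \cite{S} and, on manifolds, in the partial
balayage of Gustafsson and Roos \cite{GR}.

The proof in \cite{BBL} first develops optimal regularity, local and global
nondegeneracy, and porosity of the free boundary. It then studies the
convergence of solutions as the radius varies, and it relies on \cite{BH} for
several steps. Its first version deduces the compact containment (A) below from
Hopf's lemma. Armstrong and Blank \cite{AB} pointed out that this argument covers
only regular free boundary points, and they proved (A) in general. They bound
a directional derivative of one solution by the difference of two solutions,
localize this bound with auxiliary barriers, and contradict nondegeneracy.
Together, \cite{BBL} and \cite{AB} give the simplest complete proof that we
know of. Our aim is to replace it with a more direct one.

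Fix an interior point $x_0$ of a connected Riemannian $n$-manifold $\M$. We
call $\N\subset\M$ \emph{admissible} if it is a compact connected
$n$-submanifold with smooth nonempty boundary whose interior
$\No:=\N\setminus\partial\N$ contains $x_0$. Let $G$ be its Dirichlet Green's
function with pole $x_0$. For $r>0$, the obstacle problem is to minimize
\begin{equation}\label{eq:J}
  J(w):=\int_{\N}|\nabla w|^2-2r^{-n}w
  \qquad\text{among } w\in W^{1,2}_0(\N)\text{ with } w\le G .
\end{equation}
We write $w_r$ for the minimizer and $D(r;\N):=\{w_r<G\}$ for its noncontact
set. We say that $\N$ is \emph{large enough for $r$} if
$\overline{D(r;\N)}\subset\No$. The following is \cite[Theorem 1.1]{BBL}, with
the maximal radius and the family of obstacle problems made explicit.

\begin{theo}[Mean Value Theorem]\label{Main}
Let $x_0$ be an interior point of a connected Riemannian manifold $\M$, with or
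without boundary. There is an $r_0\in(0,\infty]$, finite when $\M$ is compact,
such that an admissible domain large enough for $r$ exists if and only if
$r<r_0$. For $0<r<r_0$, all such domains have the same noncontact set
$D_{x_0}(r)$. This set is open, contains $x_0$, and has volume $r^n$. Moreover:
\begin{itemize}
\item[(A)] $\overline{D_{x_0}(r)}\subset D_{x_0}(s)$ whenever $0<r<s<r_0$.
\item[(B)] Each neighborhood of $x_0$ contains $\overline{D_{x_0}(r)}$ for all
small $r$.
\item[(C)] If $s<r_0$ and $u$ is a subsolution of the Laplace-Beltrami equation
in a neighborhood of $\overline{D_{x_0}(s)}$, then
\[
  A_r(u):=\frac{1}{|D_{x_0}(r)|}\int_{D_{x_0}(r)}u(x)\,dx
\]
is nondecreasing in $r\in(0,s]$, and $A_r(u)\to u(x_0)$ as $r\downarrow0$.
\end{itemize}
If $\M$ is compact with nonempty boundary, then also
\begin{equation}\label{eq:bdry}
  \lim_{r\uparrow r_0}\dist\big(\partial D_{x_0}(r),\partial\M\big)=0 .
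\end{equation}
\end{theo}

The proof compares the height $v_r:=G-w_r$ with two barriers. The first is a
convex combination of $v_r$ and a cutoff of $G$. It keeps the sets from growing
too quickly, which gives $r_0>0$, (B), and \eqref{eq:bdry} at once. The second
is $v_r$ composed with a diffeomorphism close to the identity. It forces the
sets to grow, which gives (A). No curvature estimates or compactness arguments
in $r$ enter, and $\M$ need not be complete.

Several ingredients are classical, although we prove them here. The
unconstrained minimization in Theorem~\ref{Exist} and the comparison principle
are textbook devices \cite{PSU}. The Hessian bound in Lemma~\ref{Slide} is the
usual optimal regularity estimate, obtained from Harnack's inequality as in
\cite{C} and \cite{BBL}. Deriving (C) from Green potentials is standard for
quadrature domains \cite{S}. Comparison with translates is the idea of the
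sliding method \cite{BN}, and it is used for Hele-Shaw flow in \cite{CKM}. Our
second barrier can be viewed as a finite difference form of the derivative
barrier in \cite{AB}. What we contribute is the choice of the two barriers and
the observation that they make the rest of the free boundary theory
unnecessary.

\section{Setting, Notation, and Linear Estimates}\label{Setting}

Our notation is as follows:
\[
\begin{array}{ll}
\Delta_g & \text{the Laplace-Beltrami operator of the smooth metric } g\\
|E|,\ \chi_E & \text{the Riemannian volume and the characteristic function of } E\\
G_{\N}(x,y) & \text{the Dirichlet Green's function of } \N,
               \text{ so that } G=G_{\N}(\cdot,x_0)\\
B_R(z) & \text{a Euclidean ball in a coordinate chart, with } B_R:=B_R(0)\\
p & \text{a fixed exponent with } n<p<\infty .
\end{array}
\]
A small closed geodesic ball about $x_0$ is admissible, and so is $\M$ when it
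is compact with nonempty boundary. As in \cite{BBL}, we take $n\ge2$. (For
$n=1$ the theorem is elementary: subsolutions are convex in arclength, and
$D_{x_0}(r)$ is the interval of length $r$ centered at $x_0$.)

A \emph{subsolution} is a function $u\in L^1_{\mathrm{loc}}$ with
$\Delta_g u\ge0$ as a distribution, so that $\Delta_g u$ is a Radon measure.
Its point values are those of the usual upper semicontinuous representative,
\[
  u(x_0)=\esslimsup_{x\to x_0}u(x)\in[-\infty,\infty).
\]
This class includes classical and $W^{1,2}_{\mathrm{loc}}$ subsolutions.

Besides Poincar\'e's inequality and Weyl's lemma, we quote only the following
linear facts.
\begin{itemize}
\item[I)] \emph{Green's function} (\cite[Chapter 4]{Au},
\cite[Theorem 9.15]{GT}). The kernel $G_{\N}$ is symmetric and nonnegative.
For $y\in\No$, the function $G_{\N}(\cdot,y)$ is integrable, is smooth on
$\N\setminus\{y\}$, tends to $+\infty$ at $y$, vanishes on $\partial\N$, and has
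Laplacian $-\delta_y$. If $w\in W^{1,2}_0(\N)$ and $-\Delta_g w=f\in L^\infty$,
then $w\in W^{2,p}(\N)\subset C^1(\N)$ and
$w(y)=\int_{\N}G_{\N}(x,y)f(x)\,dx$ for every $y\in\No$.

\item[II)] \emph{Level sets} (\cite[Lemma 7.7]{GT}, applied twice). If
$v\in W^{2,p}_{\mathrm{loc}}$, then $\Delta_g v=0$ a.e.\ on $\{v=0\}$.

\item[III)] \emph{Strong maximum principle} (\cite[Theorem 9.6]{GT}). A
$W^{2,p}_{\mathrm{loc}}$ subsolution which attains its maximum in a connected
open set is constant there.

\item[IV)] \emph{Harnack and Schauder estimates}
(\cite[Theorems 8.17, 8.18, and 6.2]{GT}). Fix a chart containing
$\overline{B_{10}}$, and let $v\in W^{2,p}(B_{10})$ and $\lambda>0$. If $v\ge0$
and $|\Delta_g v|\le\lambda$ in $B_{4R}(z)\subset B_{10}$, then
\begin{equation}\label{eq:Harnack}
  \sup_{B_R(z)}v\le C\big(v(z)+\lambda R^2\big).
\end{equation}
If $\Delta_g v\equiv\lambda$ in $B_R(x)\subset B_{10}$, then $v$ is smooth there,
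and its coordinate derivatives satisfy
\begin{equation}\label{eq:Schauder}
  R|\partial v(x)|+R^2|\partial^2v(x)|
  \le C\Big(\sup_{B_R(x)}|v|+\lambda R^2\Big).
\end{equation}
Here $C$ depends only on the metric in the chart.
\end{itemize}

\section{The Obstacle Problem and Two Barriers}\label{Obstacle}

Throughout this section $\N$ is a fixed admissible domain.

\begin{defi}[Height Functions]
Let $\cS(\N)$ be the convex set of nonnegative functions $v$ on $\N$ with
$v-G\in W^{2,p}(\N)$.
\end{defi}

Every $v\in\cS(\N)$ equals $+\infty$ at $x_0$, but the poles cancel in the
difference of two such functions. Statements about $\Delta_g v$ that hold
``a.e.'' refer to its Laplacian away from $x_0$. The distributional Laplacian
of $v$ is this function minus $\delta_{x_0}$.

\subsection{Existence and Comparison}

\begin{theo}[Existence]\label{Exist}
Problem \eqref{eq:J} has a unique minimizer $w_r$. The height $v_r:=G-w_r$
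belongs to $\cS(\N)$ and vanishes on $\partial\N$. The set
$D(r;\N)=\{v_r>0\}$ is open and contains $x_0$, and
\begin{equation}\label{eq:PDE}
  \Delta_g v_r=-\Delta_g w_r=r^{-n}\chi_{D(r;\N)}\quad\text{a.e.}
\end{equation}
\end{theo}

\begin{lem}[Comparison]\label{Comp}
Let $v,\phi\in\cS(\N)$. If $v=0$ on $\partial\N$ and
$\Delta_g v\ge\Delta_g\phi$ a.e.\ in $\{v>0\}$, then $v\le\phi$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{Exist}]
We drop the constraint and consider
\[
  I(w):=\int_{\N}|\nabla w|^2+2r^{-n}(G-w)^+ ,\qquad w\in W^{1,2}_0(\N).
\]
This functional is continuous, strictly convex, and coercive, so it has a
unique minimizer $w$. Let $0\le\varphi\in C_c^\infty(\No)$ and $t>0$. Adding
$t\varphi$ to $w$ does not increase the second term of $I$, and subtracting
$t\varphi$ increases it by at most $2tr^{-n}\int\varphi$. Letting
$t\downarrow0$ gives
\[
  0\le\int\nabla w\cdot\nabla\varphi\le r^{-n}\int\varphi ,
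\]
that is, $0\le-\Delta_g w\le r^{-n}$. By I), $w\in W^{2,p}(\N)$. Hence $v:=G-w$
is continuous into $(-\infty,+\infty]$, with $v(x_0)=+\infty$ and $v=0$ on
$\partial\N$.

Variations supported in the open sets $\{v>0\}$ and $\{v<0\}$ give
$-\Delta_g w=r^{-n}$ in the first and $\Delta_g w=0$ in the second. Thus $v$ is
harmonic in $\{v<0\}$ and zero on the boundary of that set, which is therefore
empty by III). On $\{v=0\}$ we have $\Delta_g v=0$ a.e.\ by II). This proves
$w\le G$ and \eqref{eq:PDE}. Finally, $I$ and $J$ differ by a constant on
functions below $G$, so $w$ is the unique solution of \eqref{eq:J}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Comp}]
The function $z:=v-\phi$ lies in $W^{2,p}(\N)$, and $z\le0$ on $\partial\N$.
Since $\phi\ge0$, we have $\{z>0\}\subset\{v>0\}$, so $z$ is a subsolution in
$\{z>0\}$. By III), a positive maximum of $z$ would be attained on an open and
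closed subset of $\N$ which misses $\partial\N$. This is impossible, because
$\N$ is connected and $\partial\N\ne\emptyset$.
\end{proof}

Taking $v=v_r$ in Lemma~\ref{Comp}, we obtain
\begin{equation}\label{eq:least}
  \phi\in\cS(\N)\ \text{ and }\ \Delta_g\phi\le r^{-n}\text{ a.e.}
  \quad\Longrightarrow\quad v_r\le\phi .
\end{equation}
The choice $\phi=v_s$ shows that
\begin{equation}\label{eq:mono}
  w_s\le w_r\quad\text{and}\quad D(r;\N)\subset D(s;\N)\qquad\text{for } r<s .
\end{equation}

\subsection{Cutting Off the Green's Function}

We set $v_0:=0$ and $D(0;\N):=\emptyset$, so that the next lemma also covers
the start of the family.

\begin{lem}[Upper Barrier]\label{Cut}
Let $0\le\eta\in C_c^\infty(\No)$ equal $1$ near $x_0$. There is an
$\epsilon>0$, depending only on $\eta$ and $\N$, with the following property.
If $0\le r<s$, $s^n-r^n\le\epsilon$, and $\eta\equiv1$ on $D(r;\N)$, then
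$D(s;\N)\subset\supp\eta$.
\end{lem}

\begin{proof}
We have $\eta G\in\cS(\N)$. Away from $x_0$, the function
$f:=\Delta_g(\eta G)$ vanishes on every open set where $\eta\equiv1$. In
particular it is bounded, and it vanishes on $D(r;\N)$. Choose $\epsilon>0$
with $\epsilon f\le1$, and put
\[
  \phi:=\frac{r^n}{s^n}\,v_r+\Big(1-\frac{r^n}{s^n}\Big)\eta G\in\cS(\N).
\]
Then
\[
  \Delta_g\phi=s^{-n}\big(\chi_{D(r;\N)}+(s^n-r^n)f\big)\le s^{-n}
  \quad\text{a.e.}
\]
By \eqref{eq:least}, $v_s\le\phi$, and $\phi$ vanishes outside $\supp\eta$.
\end{proof}

\subsection{Sliding the Solution}

\begin{lem}[Lower Barrier]\label{Slide}
If $0<r<s$, then $\overline{D(r;\N)}\cap\No\subset D(s;\N)$.
\end{lem}

\begin{proof}
Write $v:=v_r$ and $D:=D(r;\N)$. By \eqref{eq:mono}, we need only consider a
point $y\in\partial D\cap\No$. Then $v(y)=0$ and $y\ne x_0$. Choose coordinates
centered at $y$, scaled so that the chart contains $\overline{B_{10}}$ and lies
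in $\No\setminus\{x_0\}$. Below, $C$ may depend on $r$ and on the chart. We first
show that
\begin{equation}\label{eq:C11}
  |\partial v|+|\partial^2v|\le C\quad\text{in } D\cap B_1 .
\end{equation}
Given $x\in D\cap B_1$, let $z$ be a nearest zero of $v$, so that
$\rho:=|x-z|\le|x|<1$ and $B_{8\rho}(z)\subset B_{10}$. By \eqref{eq:Harnack},
$v\le C\rho^2$ in $B_{2\rho}(z)$. This ball contains $B_\rho(x)$, where
$\Delta_g v\equiv r^{-n}$, so \eqref{eq:Schauder} gives \eqref{eq:C11}.

Now fix $\zeta\in C_c^\infty(B_1)$ with $\zeta(0)=1$. For small $a\in\R^n$, the map
\[
  \Phi(x):=x+\zeta(x)\,a
\]
is a diffeomorphism of $B_1$, and we extend it to $\N$ by the identity. Then
$\tilde v:=v\circ\Phi$ belongs to $\cS(\N)$ and vanishes on $\partial\N$. Write
$\Delta_g=g^{kl}\partial_{kl}+b^k\partial_k$. In $B_1\cap\{\tilde v>0\}$ the
chain rule gives
\[
  \Delta_g\tilde v
  =\big(g^{ij}\,\partial_i\Phi^k\,\partial_j\Phi^l\big)\,(\partial_{kl}v)\circ\Phi
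   +\big(\Delta_g\Phi^k\big)\,(\partial_kv)\circ\Phi .
\]
The two coefficients differ from $g^{kl}\circ\Phi$ and $b^k\circ\Phi$ by at most
$C|a|$. By \eqref{eq:C11}, the right side therefore differs from
$(\Delta_g v)\circ\Phi=r^{-n}$ by at most $C|a|$. Outside $B_1$ we have
$\tilde v=v$. Hence, for all small $a$,
\[
  \Delta_g\tilde v\ \ge\ r^{-n}-C|a|\ \ge\ s^{-n}\ \ge\ \Delta_g v_s
  \quad\text{a.e.\ in }\{\tilde v>0\},
\]
and Lemma~\ref{Comp} yields $\tilde v\le v_s$. Since $y\in\partial D$, we may
choose such an $a$ in $D$. Then $v_s(y)\ge\tilde v(y)=v(a)>0$.
\end{proof}

\section{Proof of the Mean Value Theorem}\label{MVT}

We begin by removing the dependence on $\N$.

\begin{lem}[Independence of the Domain]\label{Indep}
Let $\N$ and $\N'$ be admissible, and let $\N$ be large enough for $r$. Then
$D(r;\N')\subset D(r;\N)$. Equality holds if $\N'$ is also large enough for $r$,
and this is the case when the interior of $\N'$ contains $\overline{D(r;\N)}$.
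\end{lem}

\begin{proof}
The height $v_r$ for $\N$ has compact support in $\No$, so we extend it to $\M$
by zero. Its restriction to $\N'$ belongs to $\cS(\N')$, because the two
Green's functions differ by a harmonic function near $x_0$. Applying
\eqref{eq:least} on $\N'$ gives the inclusion, and with it the last assertion.
For equality, exchange $\N$ and $\N'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $r_0$ be the supremum of the $r$ for which some admissible domain is large
enough. By \eqref{eq:mono}, a domain which is large enough for $s$ is large
enough for every $r<s$. By Lemma~\ref{Indep}, $D_{x_0}(r)$ is therefore well
defined for $0<r<r_0$.

\smallskip
\emph{Positivity of $r_0$, and properties (A) and (B).} Take any admissible
$\N$ and a cutoff $\eta$ supported in a given neighborhood of $x_0$.
Lemma~\ref{Cut} with $r=0$ gives $\overline{D(s;\N)}\subset\supp\eta\subset\No$
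for $s^n\le\epsilon$. This proves $r_0>0$ and (B). Property (A) is
Lemma~\ref{Slide}, applied in a domain large enough for $s$.

\smallskip
\emph{The volume, and property (C).} Let $\N$ be large enough for $s$, let $V$ be
open with $\overline{D_{x_0}(s)}\subset V$ and $\overline V\subset\No$, and let
$0<r\le s$. The function $v_r$ has compact support in $V$, and its
distributional Laplacian is $r^{-n}\chi_{D_{x_0}(r)}-\delta_{x_0}$. Pairing this
with a function $h$ harmonic in $V$ gives
\[
  r^{-n}\int_{D_{x_0}(r)}h=h(x_0).
\]
Taking $h=1$ shows that $|D_{x_0}(r)|=r^n$, so $r_0^n\le|\M|$ and $r_0$ is finite
for compact $\M$. It also follows that $A_r(h)=h(x_0)$, while I) and
\eqref{eq:PDE} give $A_r(G_{\N}(\cdot,y))=w_r(y)$ for $y\in\No$.

Given $u$ as in (C), shrink $V$ so that $u$ is a subsolution near
$\overline V$, and put $\mu:=\Delta_g u\ge0$. By Weyl's lemma there is a function
$h$, harmonic in $V$, with
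\begin{equation}\label{eq:Riesz}
  u=h-\int_V G_{\N}(\cdot,y)\,d\mu(y)\quad\text{a.e.\ in } V .
\end{equation}
Averaging and using Tonelli's theorem, we find
\[
  A_r(u)=h(x_0)-\int_V w_r\,d\mu ,
\]
which is nondecreasing in $r$ by \eqref{eq:mono}. By Fatou's lemma, the right
side of \eqref{eq:Riesz} is upper semicontinuous. Since $w_r\le G$, this gives
\[
  u(x_0)\le h(x_0)-\int_V G\,d\mu\le A_r(u).
\]
On the other hand, (B) implies $\limsup_{r\downarrow0}A_r(u)\le u(x_0)$. This
proves (C).

\smallskip
\emph{The behavior at $r_0$.} We claim that
\begin{equation}\label{eq:exit}
  \text{for admissible $\N$, no compact $K\subset\No$ contains all the sets }
  D_{x_0}(r).
\end{equation}
Otherwise $r_0^n\le|K|<\infty$, and $D_{x_0}(r)=D(r;\N)$ for all $r<r_0$ by
Lemma~\ref{Indep}. Take a cutoff $\eta$ equal to $1$ near $K$, take $\epsilon$
from Lemma~\ref{Cut}, and choose $r<r_0$ with $s^n:=r^n+\epsilon>r_0^n$. By that
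lemma $\N$ is large enough for $s$, which contradicts the definition of $r_0$.

If $r_0<\infty$ and $\N$ were large enough for $r_0$, then
$K=\overline{D(r_0;\N)}$ would violate \eqref{eq:exit}. So large enough domains
exist exactly when $r<r_0$. Finally, if $\M$ is compact with nonempty boundary,
then \eqref{eq:exit} with $\N=\M$ shows that the nonincreasing quantity
$\dist(D_{x_0}(r),\partial\M)$ tends to zero as $r\uparrow r_0$. Every path from
$D_{x_0}(r)$ to $\partial\M$ meets $\partial D_{x_0}(r)$, so \eqref{eq:bdry}
follows.
\end{proof}

\begin{rmk}[Subsolutions on the Set Itself]
Property (C) remains true if $u$ is only an integrable subsolution in
$D_{x_0}(s)$, which is the form given for divergence form operators in
\cite[Theorem 3.1]{AB2}. Indeed, (A) lets us apply (C) to every $s'<s$, and
$|D_{x_0}(s)\setminus D_{x_0}(s')|\to0$ as $s'\uparrow s$.
\end{rmk}

\section{Results on the Maximal Radius}\label{Max}

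The proof of Theorem~\ref{Main} is complete. We close with two consequences
which show that $r_0$ is also maximal in ways that do not refer to the obstacle
problem. The second uses a standard argument for quadrature domains; see
\cite{S}, and \cite{AB2} for a full classification of such sets in $\R^n$.

\begin{coro}[Leaving Compact Sets]
Unless $\M$ is compact without boundary, no compact subset of
$\M\setminus\partial\M$ contains all the sets $D_{x_0}(r)$.
\end{coro}

\begin{proof}
The connected noncompact manifold $\M\setminus\partial\M$ is exhausted by the
interiors of admissible domains, so \eqref{eq:exit} applies.
\end{proof}

\begin{prop}[No Larger Mean Value Sets]
Let $\N$ be admissible, and let $E$ be open with $x_0\in E$ and
$\overline E\subset\No$. Suppose that $u(x_0)\le|E|^{-1}\int_E u$ for every
subsolution $u$ in a neighborhood of $\overline E$. Then $r:=|E|^{1/n}$
satisfies $r<r_0$, and $D_{x_0}(r)\subset\overline E$.
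\end{prop}

\begin{proof}
Put $\phi(y):=G(y)-r^{-n}\int_E G_{\N}(x,y)\,dx$. Testing with
$u=-G_{\N}(\cdot,y)$ gives $\phi\ge0$. For $y\notin\overline E$ we may also test
with $-u$, so $\phi(y)=0$. By I), $\phi\in\cS(\N)$ and
$\Delta_g\phi=r^{-n}\chi_E$ a.e. Now \eqref{eq:least} gives
$D(r;\N)\subset\overline E$, so $\N$ is large enough for $r$.
\end{proof}

\end{document}
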